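# Bilu–Linial Stable Instances of Partitioning Problems: Linear Programming Is the Optimal Robust Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the stability at which a partitioning problem can be solved exactly and robustly. Consider any labeling problem that allows terminals and a cut cost, together with arbitrary other local costs and hard constraints. We prove that, for every constant $\gamma\ge1$, the problem has a robust polynomial-time algorithm for $\gamma$-stable instances if and only if its basic LP relaxation is tight on all such instances (assuming $P\neq NP$). This happens if and only if LP solutions admit a certain randomized rounding. We thus obtain a converse to the meta-theorem of Makarychev, Makarychev and Vijayaraghavan, with no loss in $\gamma$.

As an application, we show that the threshold for Minimum Multiway Cut in hypergraphs of rank $r$ is exactly $r$. We also prove that weakly stable instances of this problem are NP-hard for all algorithms, robust or not, when $\gamma<\sqrt r$.

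Our lower bounds are direct reductions from the recently announced constant-factor hardness of Uniform Sparsest Cut.

## 1 Introduction

The weights in a partitioning instance are usually estimates, and an optimal partition is informative only if it survives errors in these estimates. Bilu and Linial [BL] asked whether instances with this property are easier than worst-case ones.

**Definition 1.1 ([BL]).** Let $\gamma\ge 1$. A *$\gamma$-perturbation* of an instance multiplies each weight by its own factor from $[1,\gamma]$. The instance is *$\gamma$-stable* if a single solution is the unique optimum of all its $\gamma$-perturbations.

We rarely know whether a given input is stable. It is therefore natural to ask for a *robust* algorithm in the sense of Raghavan and Spinrad [RSp]. Such an algorithm finds the optimum of every $\gamma$-stable instance. On any other input, it returns either an optimal solution or the symbol $\perp$.

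Makarychev, Makarychev and Vijayaraghavan [MMV] gave robust algorithms for $O(\sqrt{\log n}\log\log n)$-stable Max Cut and for $4$-stable Minimum Multiway Cut. They also stated a meta-theorem. Suppose that a relaxation has a rounding that cuts an edge of length $d$ with probability at most $\alpha d$, and leaves it uncut with probability at least $(1-d)/\beta$. Then the relaxation solves $\alpha\beta$-stable instances.

This approach was developed further in [AMM, LSV, MM]. In particular, Angelidakis, Makarychev and Makarychev [AMM] lowered the bound for Multiway Cut with $k$ terminals to $2-2/k$. They also showed that the LP fails on some instances whose stability approaches $4/3$.

These results leave a basic question. When the LP fails on a stable instance, can a stronger relaxation, or some entirely different robust algorithm, succeed?

**Our Results.** We show that the answer is no for every constant $\gamma$ and every *partitioning problem*. By this we mean a problem of labeling vertices so as to minimize a weighted sum of local costs, in which one may fix the label of a vertex and charge for separating two vertices (Definition 2.1). Examples include Multiway Cut in graphs and hypergraphs, 0-Extension and Metric Labeling.

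**Theorem 1.2.** *Assume that $P\ne NP$. For every partitioning problem and every $\gamma\ge1$, the following statements are equivalent.*

- (a) *There is a robust polynomial-time algorithm for $\gamma$-stable instances.*
- (b) *The basic LP relaxation is tight on every $\gamma$-stable instance.*
- (c) *In every instance, every LP solution has a $\gamma$-rounding anchored at every feasible labeling (Definition 3.1).*

For graph cuts, (c) is the hypothesis of the meta-theorem with $\alpha\beta=\gamma$, except that each of its two inequalities is imposed only on the edges where it is needed. In this form, the meta-theorem accounts for all robust algorithms.

Theorem 1.2 reduces the search for the best robust algorithm to a combinatorial question about the LP. We answer this question for Multiway Cut.

**Theorem 1.3.** *Fix $r\ge2$. Multiway Cut in hypergraphs of rank $r$ has a robust polynomial-time algorithm for $r$-stable instances. For $\gamma<r$, it has no such algorithm for $\gamma$-stable instances unless $P=NP$.*

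The problem has a $2$-approximation algorithm for every $r$ [EVW]. Its stability threshold can thus be much larger than its approximation ratio.

**Negative Results.** The hardness in Theorem 1.2 holds even when the candidate solution is part of the input. Consequently, semidefinite programs and fixed levels of hierarchies do not lower the threshold. For the weak stability of [MMV], we obtain a lower bound that does not assume robustness.

**Theorem 1.4.** *For $1\le\gamma<\sqrt r$, there is no polynomial-time algorithm for $\gamma$-weakly stable instances of Multiway Cut in hypergraphs of rank $r$, unless $P=NP$.*

All our hardness results use one external theorem, the hardness of Uniform Sparsest Cut [OAI], in the form given by Bonnet [Bon]. Both papers are recent preprints, and we use the statement as a black box (Theorem 2.2). Everything else is proved here.

We do not settle the conjecture from [BL, BDLS] that some algorithm, not necessarily robust, solves $O(1)$-stable Max Cut in polynomial time.

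### 1.1 Overview of Techniques

The main step turns one stable instance that fools the LP into a hardness result. For approximation ratios, this was done under the Unique Games Conjecture by Manokaran, Naor, Raghavendra and Schwartz [MNRS] and by Ene, Vondrák and Wu [EVW]. The soundness of those reductions has an additive error. Such an error is fatal for us, since a stable optimum must also beat solutions that differ from it on very few vertices.

We instead use a graph $J$ that either has a cheap balanced cut or expands on *every* set. We replace each vertex of the given instance by a Cartesian power of $J$. If $J$ expands, any attempt to label such a power non-uniformly costs more than it can gain, however small the change is. The new instance then inherits the stability of the old one.

If $J$ has a cheap balanced cut, we use the cut to select a "leader" among the blocks of a tuple. The leader is uniformly distributed and follows permutations of the blocks. It supplies the shared randomness needed to turn the LP solution into an actual labeling.

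Reading a label from a distinguished position of a permuted tuple is an idea from reductions from Small-Set Expansion [RS, RST]. The expansion of Cartesian powers is standard, and is also used in [Bon].

### 1.2 Outline

Section 2 contains the definitions. In Section 3, we prove that (b) and (c) are equivalent and imply (a). Section 4 gives the rounding for Multiway Cut. In Section 5, we present the reduction and complete the proofs of Theorems 1.2 and 1.3. Section 6 treats weak stability, and Section 7 discusses the scope of the results.

## 2 Preliminaries

An *instance* consists of a finite label set $D$, a vertex set $V$, and a list of constraints. A constraint $c$ has a scope $(v_1,\dots,v_q)$ of distinct vertices, a rational weight $w_c>0$, and a cost function $f_c:D^q\to\mathbb Q_{\ge0}\cup\{\infty\}$ given by its table.

For a labeling $x:V\to D$, let $f_c(x)$ be the value of $f_c$ on the labels of its scope. The labeling is *feasible* if all these values are finite. We minimize $\mathrm{cost}(x)=\sum_c w_cf_c(x)$.

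**Definition 2.1.** A *problem* specifies, for each of its label sets $D$, the allowed cost functions. It is a *partitioning problem* if these always include

1. for each $a\in D$, the *terminal constraint*, which equals $0$ at $a$ and $\infty$ elsewhere;
2. a *cut cost* $\rho:D^2\to\mathbb Q_{\ge0}$ such that $\rho(a,b)=0$ if and only if $a=b$.

To *pin* $v$ to $a$ with weight $\varepsilon$ means to add a new terminal $s$ with label $a$ and the constraint $\rho(v,s)$ of weight $\varepsilon$.

In *Multiway Cut of rank $r$*, the constraints are terminal constraints and hyperedges with at most $r$ vertices. A hyperedge costs $1$ if it is *cut*, that is, if its labels are not all equal, and $0$ otherwise. The number of labels is part of the input. Terminals with the same label can be merged, so $r=2$ gives the usual graph problem.

**Stability.** Let $\psi(t)=\min(t,\gamma t)$. For feasible labelings $x$ and $z$, define
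$$\Psi_x(z)=\sum_c w_c\,\psi\big(f_c(z)-f_c(x)\big).$$
This is the minimum of $\mathrm{cost}(z)-\mathrm{cost}(x)$ over all $\gamma$-perturbations. Hence an instance is $\gamma$-stable with optimum $x$ if and only if
$$\Psi_x(z)>0\quad\text{for every feasible } z\ne x.\tag{1}$$

**The LP relaxation.** A solution $y$ of the basic LP consists of a distribution $y_v$ on $D$ for each vertex, and a distribution $y_c$ on tuples of finite cost for each constraint. The marginals of $y_c$ must equal the distributions $y_v$ of the vertices in its scope. We write $f_c(y)$ for the expectation of $f_c$ under $y_c$, and minimize $\mathrm{LP}(y)=\sum_c w_cf_c(y)$.

The LP is *tight* on an instance if its optimum equals the minimum cost of a labeling. For Multiway Cut in graphs, it is equivalent to the relaxation of Călinescu, Karloff and Rabani [CKR].

**Uniform Sparsest Cut.** For a weighted graph $J$ with vertex set $U$ and $S\subseteq U$, let $J(S)$ be the weight of the edges leaving $S$. Let $\mu(S)=|S|/|U|$.

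**Theorem 2.2 ([OAI]; this form is Lemma 3 in [Bon]).** *Let $\eta=1/40000$. For every fixed integer $h\ge1$, a polynomial-time algorithm maps each 3-CNF formula to a graph $J$ with nonnegative rational edge weights such that*

- *if the formula is satisfiable, then some $S$ has $\eta\le\mu(S)\le1-\eta$ and $J(S)\le1$;*
- *if the formula is unsatisfiable, then $J(S)\ge h\,\mu(S)(1-\mu(S))$ for every $S$.*

## 3 Algorithm for Partitioning Problems

In this section, we fix a partitioning problem and $\gamma\geq 1$.

**Definition 3.1.** Let $x$ be a feasible labeling and $y$ an LP solution. A *$\gamma$-rounding of $y$ anchored at $x$* is a collection of numbers $\lambda_z\ge0$, one for each feasible labeling $z$, such that
$$\sum_z\lambda_z\,\psi\big(f_c(z)-f_c(x)\big)\le f_c(y)-f_c(x)\quad\text{for every constraint }c.\tag{2}$$

To compare this with the meta-theorem, suppose that $c$ is a graph edge of LP length $d=f_c(y)$. Let $\Lambda=\sum_z\lambda_z>0$, and pick $z$ with probability $\lambda_z/\Lambda$. Put $\alpha=1/\Lambda$ and $\beta=\gamma\Lambda$, so that $\alpha\beta=\gamma$. If $x$ does not cut $c$, then (2) says that $\Pr(z\text{ cuts }c)\le\alpha d$. If $x$ cuts $c$, then (2) says that $\Pr(z\text{ does not cut }c)\ge(1-d)/\beta$.

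**Theorem 3.2.** *Statements (b) and (c) of Theorem 1.2 are equivalent.*

*Proof.* Assume (c). Consider a $\gamma$-stable instance with optimum $x$, and any LP solution $y$. Multiplying (2) by $w_c$ and summing over $c$, we get
$$\mathrm{LP}(y)-\mathrm{cost}(x)\ge\sum_z\lambda_z\Psi_x(z)\ge0.$$
Thus the LP is tight. This is the argument of [MMV].

Now assume that (2) has no nonnegative solution for some instance and some $x$ and $y$. By Farkas' lemma, there are weights $w_c\ge0$ for which $\mathrm{LP}(y)<\mathrm{cost}(x)$ and $\Psi_x(z)\ge0$ for all feasible $z$.

Pin every vertex $v$ to $x(v)$ with a small weight $\varepsilon>0$. Then $\Psi_x(z)>0$ for all feasible $z\ne x$, and we still have $\mathrm{LP}(y)<\mathrm{cost}(x)$. These finitely many strict inequalities survive a small change that makes all weights positive and rational. By (1), we have found a $\gamma$-stable instance on which the LP is not tight. ∎

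**Theorem 3.3.** *Statement (b) of Theorem 1.2 implies statement (a).*

*Proof.* The algorithm solves the LP. Then, for each vertex $v$, it looks for a label $a$ such that some optimal LP solution has $y_v(a)=1$. This takes one more LP per label. If every vertex receives a label, and the cost of the resulting labeling equals the LP optimum, the algorithm returns that labeling. In all other cases it returns $\perp$. Clearly, a returned labeling is optimal.

Let the instance be $\gamma$-stable with optimum $x$. By (b), the label $x(v)$ passes the test for $v$. Suppose that a label $a\ne x(v)$ also passes, with an optimal LP solution $y$. Pin $v$ to $a$ with a weight small enough to preserve (1). The cost of $x$ increases, while $\mathrm{LP}(y)$ does not change. The LP is therefore not tight on the new $\gamma$-stable instance, contrary to (b). Hence the algorithm returns $x$. ∎

## 4 Algorithm for Minimum Multiway Cut

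We use a single phase of the rounding of Kleinberg and Tardos [KT], applied on top of the anchor. Related roundings for graphs appear in [AMM, LSV].

**Theorem 4.1.** *For Multiway Cut of rank $r$, every LP solution $y$ has an $r$-rounding anchored at every feasible labeling $x$.*

*Proof.* For $a\in D$ and $\theta\in(0,1)$, let $z_{a,\theta}(v)=a$ if $y_v(a)>\theta$, and $z_{a,\theta}(v)=x(v)$ otherwise. Terminals keep their labels, so $z_{a,\theta}$ is feasible. Let $\lambda_z$ be $1/r$ times the sum, over $a$, of the measure of $\{\theta:z_{a,\theta}=z\}$. For terminal constraints, both sides of (2) vanish.

Consider a hyperedge $e$. Put $m_a=\min_{v\in e}y_v(a)$ and $d=1-\sum_a m_a$. Under $y_e$, all labels equal $a$ with probability at most $m_a$. Hence $d\le f_e(y)$.

Suppose that $x$ does not cut $e$. Then $z_{a,\theta}$ can cut $e$ only if $m_a\le\theta<\max_{v\in e}y_v(a)$. The left-hand side of (2) is thus at most
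$$\frac1r\sum_a\sum_{v\in e}\big(y_v(a)-m_a\big)=\frac{|e|}{r}\,d\le f_e(y).$$

Suppose that $x$ cuts $e$. Then $z_{a,\theta}$ does not cut $e$ when $\theta<m_a$. Since $\psi(-1)=-r$, the left-hand side of (2) is at most $-\sum_a m_a=d-1\le f_e(y)-1$. ∎

Together with Theorems 3.2 and 3.3, this gives the algorithm in Theorem 1.3.

## 5 Negative Results

### 5.1 Reduction from Sparsest Cut

Fix an instance $I$ of a partitioning problem, with vertex set $V$ and $|D|\ge2$. Assume that $I$ is $\gamma$-stable with optimum $x$. Fix also a rational LP solution $y$ and a rational $\varepsilon>0$. We regard all these objects as constants.

Let $F$ be the largest finite value of a cost function in $I$, and let $W=\sum_c w_c$. Let $\rho_{\min}$ and $\rho_{\max}$ be the smallest and largest values of $\rho$ off the diagonal.

**Lists.** Let $R$ be a common denominator of all probabilities in $y$. For each vertex $v$, choose a list $\chi_v:[R]\to D$ in which each label $a$ occurs $R\,y_v(a)$ times. For each constraint $c$, similarly choose a list $\tau_c$ of $R$ tuples that represents $y_c$.

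Let $c$ have scope $(v_1,\dots,v_q)$. The marginals of $y_c$ are the distributions $y_{v_j}$. Hence there are permutations $\pi_{c,1},\dots,\pi_{c,q}$ of $[R]$ such that
$$\chi_{v_j}\big(\pi_{c,j}(i)\big)=\tau_c(i)_j\quad\text{for all } i\in[R]\text{ and } j\in[q].\tag{3}$$

**Parameters.** Choose an integer $\ell\geq 1$, and then $m$, $\kappa$ and an integer $h$, so that
$$R^2(1-\eta)^\ell FW\le\frac\varepsilon2,\qquad m=R\ell,\qquad \kappa=\frac{\varepsilon}{2|V|m\rho_{\max}},\qquad \frac{\kappa\rho_{\min}h}{2}>(\gamma+1)FW.\tag{4}$$

**The instance $\hat I$.** Given a formula, let $J$ be the graph from Theorem 2.2 for this $h$, and let $U$ be its vertex set. Put $\Omega=U^m$. We view $\omega\in\Omega$ as a sequence of $R$ *blocks* of length $\ell$. For a permutation $\pi$ of $[R]$, the sequence $\pi\omega$ is obtained by moving block $i$ to position $\pi(i)$.

The vertex set of $\hat I$ is $V\times\Omega$. There are two kinds of constraints.

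- *Copies.* For each constraint $c$ of $I$ and each $\omega\in\Omega$, add a constraint with cost function $f_c$, weight $w_c/|\Omega|$, and scope $\big((v_1,\pi_{c,1}\omega),\dots,(v_q,\pi_{c,q}\omega)\big)$.
- *Connecting edges.* Let $\omega$ and $\omega'$ differ in exactly one of the $m$ coordinates, and let their entries there form an edge of $J$ of weight $b>0$. For each $v\in V$, join $(v,\omega)$ and $(v,\omega')$ by a constraint $\rho$ of weight $\kappa b/|U|^{m-1}$, oriented arbitrarily.

Thus $\hat I$ is an instance of the same problem, and it can be built in polynomial time. Define $\hat x(v,\omega)=x(v)$. This labeling is feasible, and $\mathrm{cost}(\hat x)=\mathrm{cost}(x)$.

**Lemma 5.1.** *If the formula is satisfiable, then $\hat I$ has a feasible labeling of cost at most $\mathrm{LP}(y)+\varepsilon$.*

*Proof.* Let $S$ be the set from Theorem 2.2. The *score* of a block is the $\ell$-bit integer whose bits record which of its entries lie in $S$. If exactly one block of $\omega$ has the largest score, we call its position the *leader* of $\omega$. Define
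$$\hat y(v,\omega)=\begin{cases}\chi_v(i),&\text{if $\omega$ has leader } i,\\ x(v),&\text{if $\omega$ has no leader.}\end{cases}$$

If $\omega$ has leader $i$, then $\pi\omega$ has leader $\pi(i)$. By (3), the copy of $c$ indexed by $\omega$ then receives the tuple $\tau_c(i)$. If $\omega$ has no leader, then neither does $\pi\omega$, and the copy receives the tuple given by $x$. Both tuples have finite cost, so $\hat y$ is feasible.

Pick $\omega$ uniformly at random. Two given blocks have equal scores with probability
$$\big(\mu(S)^2+(1-\mu(S))^2\big)^\ell\le(1-\eta)^\ell.$$
Hence the probability $p$ that there is no leader is at most $R^2(1-\eta)^\ell$. By symmetry, the leader is uniform in $[R]$ when it exists. The total cost of the copies is therefore
$$(1-p)\,\mathrm{LP}(y)+p\,\mathrm{cost}(x)\le\mathrm{LP}(y)+pFW\le\mathrm{LP}(y)+\varepsilon/2.$$

The ends of a connecting edge get different labels only if the underlying edge of $J$ leaves $S$. For each $v$ and each of the $m$ coordinates, such edges have total weight $\kappa J(S)\le\kappa$. So the connecting edges cost at most $|V|m\kappa\rho_{\max}=\varepsilon/2$. ∎

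**Lemma 5.2.** *If the formula is unsatisfiable, then $\hat I$ is $\gamma$-stable with optimum $\hat x$.*

*Proof.* Let $\hat z\ne\hat x$ be a feasible labeling. We verify that $\Psi_{\hat x}(\hat z)>0$.

For $v\in V$, write $g_v(\omega)=\hat z(v,\omega)$. Let $z(v)$ be a most frequent value of $g_v$, and define
$$\delta_v=\Pr_\omega\big(g_v(\omega)\ne z(v)\big),\qquad\delta=\sum_v\delta_v.$$

*Connecting edges.* For every labeling $g:U\to D$, the edges of $J$ whose ends have different labels have total weight
$$\frac12\sum_aJ\big(g^{-1}(a)\big)\ge\frac h2\sum_a\mu\big(g^{-1}(a)\big)\Big(1-\mu\big(g^{-1}(a)\big)\Big)=\frac h2\Pr_{u,u'\in U}\big(g(u)\ne g(u')\big).$$

Apply this bound to $g_v$ on each of the $|U|^{m-1}$ lines of $\Omega$ in direction $j$. Let $\omega^{j}$ denote $\omega$ with coordinate $j$ resampled. We find that the connecting edges of $v$ in direction $j$ whose ends have different labels have weight at least
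$$\frac{\kappa h}2\Pr\big(g_v(\omega)\ne g_v(\omega^{j})\big).$$

We can pass from $\omega$ to an independent uniform $\omega'$ by resampling the coordinates one at a time. Hence
$$\sum_{j=1}^m\Pr\big(g_v(\omega)\ne g_v(\omega^{j})\big)\ge\Pr\big(g_v(\omega)\ne g_v(\omega')\big)\ge\delta_v.$$
The last inequality holds because no value of $g_v$ has probability above $1-\delta_v$.

The labeling $\hat x$ pays nothing on connecting edges. Their contribution to $\Psi_{\hat x}(\hat z)$ is thus at least $\kappa\rho_{\min}h\delta/2$.

*Copies.* Call a copy *regular* if each vertex $(v,\omega)$ in its scope has label $z(v)$. The maps $\omega\mapsto\pi_{c,j}\omega$ are bijections, and the vertices in a scope are distinct. So at most a $\delta$ fraction of the copies of any constraint are irregular. Note also that every relevant value of $\psi$ lies in $[-\gamma F,F]$.

If $z$ is feasible for $I$, then each regular copy of $c$ has the $\psi$-value $\psi(f_c(z)-f_c(x))$. The copies therefore contribute at least
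$$\Psi_x(z)-(\gamma+1)FW\delta\ \ge\ -(\gamma+1)FW\delta,$$
where we used the stability of $I$.

If $z$ is infeasible, then $f_c(z)=\infty$ for some $c$. Since $\hat z$ is feasible, no copy of this $c$ is regular, and so $\delta\ge1$. The copies contribute at least $-\gamma FW\ge-(\gamma+1)FW\delta$.

In both cases,
$$\Psi_{\hat x}(\hat z)\ge\Big(\frac{\kappa\rho_{\min}h}{2}-(\gamma+1)FW\Big)\delta.$$
By (4), this is positive when $\delta>0$. When $\delta=0$, the labeling $z$ is feasible and differs from $x$, and $\Psi_{\hat x}(\hat z)=\Psi_x(z)>0$. ∎

### 5.2 Hardness Result for Partitioning Problems

**Theorem 5.3.** *Suppose that the LP is not tight on some $\gamma$-stable instance of a partitioning problem. Then, given an instance and a feasible labeling $\hat x$, it is NP-hard to distinguish between the following cases:*

- *the instance is $\gamma$-stable with optimum $\hat x$;*
- *$\hat x$ is not optimal.*

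*Proof.* Let $I$ be a $\gamma$-stable instance on which the LP is not tight, and let $x$ be its optimum. Take a rational optimal LP solution $y$ and a rational $\varepsilon$ with $0<\varepsilon<\mathrm{cost}(x)-\mathrm{LP}(y)$. Apply Lemmas 5.1 and 5.2. ∎

*Proof of Theorem 1.2.* A robust algorithm returns $\hat x$ in the first case of Theorem 5.3, and never returns $\hat x$ in the second. Thus (a) implies (b) unless $P=NP$. The remaining implications are Theorems 3.2 and 3.3. ∎

Comparing $\mathrm{cost}(\hat x)$ with the value of a relaxation gives the following consequence.

**Corollary 5.4.** *If the basic LP is not tight on all $\gamma$-stable instances of a partitioning problem, then no polynomial-time solvable relaxation is, unless $P=NP$.*

### 5.3 LP Integrality Gap for Multiway Cut

Fix $r\ge2$, an integer $t\ge2$ and a rational $G>0$. Put
$$k=t+2rt^2,\qquad\sigma=1+\frac{r^2}{t-1}.$$
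The instance $I_{t,G}$ has labels $0,1,\dots,k$, terminals $s_0,\dots,s_k$, and one more vertex for every $t$-element set $T\subset[k]$. We write $S+a$ for $S\cup\{a\}$. There are three groups of hyperedges, with equal weights inside each group.

- *Exchange hyperedges* $\{S+a_1,\dots,S+a_r\}$, one for each $(t-1)$-element set $S$ and each sequence of distinct $a_1,\dots,a_r\in[k]\setminus S$. Their total weight is $1$.
- *Root edges* $\{T,s_0\}$. Their total weight is $1/t^2$.
- *Reward edges* $\{T,s_a\}$ for $a\in T$. Their total weight is $G$.

Let $x$ give every $T$ the label $0$. It cuts exactly the reward edges, so $\mathrm{cost}(x)=G$.

**Lemma 5.5.** *If $\gamma G\le r/\sigma$, then $I_{t,G}$ is $\gamma$-stable with optimum $x$.*

*Proof.* Consider a feasible labeling $z\ne x$. Let $L$ be the fraction of exchange hyperedges that $z$ cuts. Let $Q$ be the fraction of reward edges that $z$ does not cut. Let $M>0$ be the fraction of sets $T$ with $z(T)\ne0$. Then
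$$\Psi_x(z)=L+M/t^2-\gamma GQ.$$

Choose $(S,a_1,\dots,a_r)$ uniformly at random. Let $A_i$ be the event that $z(S+a_i)=a_i$, so that $\Pr(A_i)=Q$.

We first bound the probability of the union of these events. Fix $i$ and some $j\ne i$. If $A_i$ occurs and the hyperedge is not cut, then $z(S+a_j)=a_i$. Given $S$ and $a_j$, the element $a_i$ is uniform among $k-t$ nonzero labels. So this happens with probability at most $M/(k-t)$. Therefore,
$$\Pr(A_1\cup\dots\cup A_r)\le L+\frac{rM}{k-t}=L+\frac M{2t^2}.\tag{5}$$

Next we bound $\Pr(A_1\cap A_2)$. Pick $b\in S$ uniformly, and let $T'=(S\setminus\{b\})+a_1+a_2$. The label $z(T')$ cannot equal both $a_1$ and $a_2$. By symmetry,
$$\Pr(A_1\cap A_2)\le2\Pr\big(z(S+a_1)=a_1\text{ and }z(T')\ne a_1\big).$$

Put $S'=(S\setminus\{b\})+a_1$. Then $S+a_1=S'+b$ and $T'=S'+a_2$. The triple $(S',b,a_2)$ has the same distribution as $(S,a_1,a_2)$. Conditioned on this triple, $a_1$ is uniform in $S'$.

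The event on the right-hand side requires $z(S'+b)\ne z(S'+a_2)$, which has probability at most $L$. Given the triple, it also requires $a_1=z(S'+b)$, which has probability at most $1/(t-1)$. Hence
$$\Pr(A_1\cap A_2)\le\frac{2L}{t-1}.\tag{6}$$

The same bound holds for every pair of events. Combining (5) and (6) with the Bonferroni inequality, we get
$$rQ\le L+\frac M{2t^2}+\binom r2\frac{2L}{t-1}<\sigma\Big(L+\frac M{t^2}\Big).$$
Since $\gamma G\le r/\sigma$, it follows that $\gamma GQ<L+M/t^2$. Thus $\Psi_x(z)>0$. ∎

**Lemma 5.6.** *The instance $I_{t,G}$ has a rational LP solution $y$ with*
$$\mathrm{cost}(x)-\mathrm{LP}(y)=\frac{G-1-1/t}{t}.$$

*Proof.* Let $y_T$ be uniform on $T$. On an exchange hyperedge, with probability $1-1/t$ give all its vertices the same uniformly random label from $S$. With probability $1/t$, give $S+a_i$ the label $a_i$ for every $i$. The marginals are correct, and the expected cost is $1/t$. A root edge costs $1$, and a reward edge costs $1-1/t$. Thus
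$$\mathrm{LP}(y)=1/t+1/t^2+G(1-1/t).\qquad∎$$

*Proof of Theorem 1.3.* The algorithm was given in Section 4. Let $\gamma<r$. Since $\sigma\to1$ as $t\to\infty$, for large $t$ there is a rational $G$ with $1+1/t<G\le r/(\gamma\sigma)$. By Lemmas 5.5 and 5.6, the instance $I_{t,G}$ is $\gamma$-stable and the LP is not tight on it. Now apply Theorem 1.2. ∎

## 6 Weakly Stable Instances

We use the notion of weak stability from [MMV], stated in terms of $\Psi$.

**Definition 6.1.** Let $x^*$ be an optimal labeling, and let $N$ be a set of feasible labelings that contains $x^*$. The instance is *$(\gamma,N)$-weakly stable* if $\Psi_{x^*}(z)>0$ for every feasible $z\notin N$. An algorithm *solves $\gamma$-weakly stable instances* if it returns a member of $N$ whenever its input is $(\gamma,N)$-weakly stable. The algorithm is not given $N$.

For Multiway Cut in graphs, such an algorithm exists for every constant $\gamma>2$ [AMM]. Theorem 1.4 rules out $\gamma<\sqrt2$.

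*Proof of Theorem 1.4.* Since $\gamma^2<r$, we can choose $t$, and then rationals $G$ and $\varepsilon>0$, such that
$$\gamma\,(1+1/t+\varepsilon t)<G\le\frac r{\gamma\sigma}.$$
By Lemma 5.5, the instance $I_{t,G}$ is $\gamma$-stable. Apply the reduction of Section 5.1 to it, using the LP solution from Lemma 5.6. We show that an algorithm for $\gamma$-weakly stable instances returns $\hat x$ if and only if the formula is unsatisfiable.

If the formula is unsatisfiable, then $\hat I$ is $(\gamma,\{\hat x\})$-weakly stable by Lemma 5.2. The algorithm must return $\hat x$.

Suppose that the formula is satisfiable, and let $x^*$ be an optimum of $\hat I$. Let $w_+$ be the weight of the hyperedges cut by $\hat x$ but not by $x^*$. Let $w_-$ be the weight of those cut by $x^*$ but not by $\hat x$.

The labeling $\hat x$ cuts only copies of reward edges. These copies have equal weights, which sum to $G$. Each vertex $(T,\omega)$ lies in exactly $t$ of them, and they lead to terminals with $t$ different labels. So $x^*$ leaves at most one of these $t$ edges uncut, and $w_+\le G/t$.

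By Lemmas 5.1 and 5.6,
$$w_+-w_-=\mathrm{cost}(\hat x)-\mathrm{cost}(x^*)\ge\frac{G-(1+1/t+\varepsilon t)}t>\frac Gt\Big(1-\frac1\gamma\Big)\ge w_+\Big(1-\frac1\gamma\Big).$$
Hence $\Psi_{x^*}(\hat x)=w_+-\gamma w_->0$, and in particular $x^*\ne\hat x$. The instance is therefore $(\gamma,N)$-weakly stable, where $N$ consists of all feasible labelings other than $\hat x$. The algorithm cannot return $\hat x$. ∎

## 7 Discussion

For a partitioning problem, the robust stability threshold is determined by the basic LP alone. An anchored rounding gives an algorithm, and a single stable instance with an LP gap rules out every robust algorithm. This is consistent with the SDP algorithm of [MMV] for Max Cut, where $\gamma$ grows with $n$. Our theorem concerns constant $\gamma$.

The reduction also applies to approximation. Take $\gamma=1$ and let $x$ be any optimal labeling of $I$, unique or not. The proof of Lemma 5.2 then shows that $\hat x$ is optimal when the formula is unsatisfiable. With Lemma 5.1, this implies that approximating a partitioning problem within any factor below the integrality gap of its basic LP is NP-hard. For finite costs, this statement was derived from the Unique Games Conjecture in [MNRS, EVW]. The proof here uses no Fourier analysis beyond what Theorem 2.2 may require, and it allows hard constraints.

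Two questions remain open. The first is to close the gap between $\sqrt2$ and $2$ for weakly stable Multiway Cut in graphs. The second is the conjecture of Bilu and Linial. Our reduction produces a stable instance only from an unsatisfiable formula. To rule out non-robust algorithms for exactly stable instances, one would need stability in the satisfiable case as well, and Theorem 2.2 gives no control over the competing cheap cuts there.
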